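# Exact Threshold and Order of the Dynamo Transition: Rigorous Results for a Shell Model of Magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the shell model for magnetohydrodynamic (MHD) turbulence in which Sahoo, Mitra, and Pandit found numerical evidence for a first-order dynamo transition. We keep their constant force $f$ on the first shell and allow any number $N\ge4$ of shells. For magnetic Prandtl numbers $Pr_{\rm M}\ge1/10$, we prove that a magnetized, statistically steady state exists if and only if $|f|>12\sqrt2\,\nu\eta k_1^3$. For all smaller $Pr_{\rm M}$, and hence at arbitrarily large Reynolds numbers, this threshold is correct to within $0.8\%$. For $Pr_{\rm M}>3/(2\sqrt2)$ the onset is continuous. At $Pr_{\rm M}=3/(2\sqrt2)$ there is a bicritical point from which a first-order boundary emerges. Across that boundary the ratio of the magnetic and kinetic energies jumps, and there is a hysteresis loop that survives at zero sweep rate. We obtain both edges of the loop in closed form near the bicritical point.

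## I. Introduction

Planets, stars, and galaxies owe their magnetic fields to the motion of conducting fluids. Two basic questions about such a dynamo are how strongly the fluid must be driven, and whether the field then appears gradually or abruptly. The answers depend on the magnetic Prandtl number $Pr_{\rm M}=\nu/\eta$, the ratio of the kinematic viscosity to the magnetic diffusivity. This number is about $10^{-5}$ in liquid sodium and very large in dilute plasmas.

Direct numerical simulations cover only a small part of this range, so shell models [1–4] are widely used. Sahoo, Mitra, and Pandit [5] simulated one of them and proposed that dynamo onset is a nonequilibrium, first-order transition, with the energy ratio $E_b/E_u$ as order parameter. Their evidence was an abrupt rise of this ratio, hysteresis at finite sweep rates, and long dynamo-formation times. The boundary they found appeared to be fractal.

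Later shell-model simulations extended the stability curve [6] and found hysteresis in a model with a large-scale field [7]. Subcritical dynamos also occur in simulations of the MHD equations [8,9]. Analytical results on the order of the transition have come from truncations to a few modes [10,11] and from model amplitude equations. In particular, Krstulovic *et al.* [12] explained bistability by the competition of a fluid instability and a dynamo instability near a codimension-two point; see also Ref. [13]. Energy estimates give necessary conditions for dynamo action [14,15], but these are generally not sharp. Recent rigorous fast dynamos [16] concern prescribed flows. We know of no earlier proof that locates the nonlinear threshold of the model of Ref. [5] or determines the order of its transition.

We obtain three results for this model, without discarding any shell.

1. We locate the *absolute dynamo boundary*, below which the field decays from every initial condition and above which magnetized steady states exist. The result is exact for $Pr_{\rm M}\ge1/10$, and accurate to $0.8\%$ for all $Pr_{\rm M}$, uniformly in $N$.
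2. For $Pr_{\rm M}>3/(2\sqrt2)$ we show that the onset is continuous. The first-order picture therefore cannot hold at all Prandtl numbers.
3. We prove that a first-order transition does occur, on a line that starts at $Pr_{\rm M}=3/(2\sqrt2)$. The mechanism is of the kind proposed in Ref. [12]. Here the coefficients are derived from the model, and the conclusions hold in the full phase space.

The first result covers turbulent solutions. The other two concern transitions between time-independent states.

Section II describes the model and our methods, Sec. III contains the results and their proofs, and Sec. IV discusses them and what remains open.

## II. Model and Analytical Methods

The complex shell velocities $u_n$ and magnetic fields $b_n$, with $1\le n\le N$ and $k_n=2^{n-1}k_1$, obey

$$
\begin{aligned}
\dot u_n&=-\nu k_n^2u_n+ik_n\left[S_{n+1,n+2}-\tfrac14S_{n-1,n+1}-\tfrac18S_{n-2,n-1}\right]^*+f\delta_{n1},\\
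\dot b_n&=-\eta k_n^2b_n+\tfrac{i}{6}k_n\left[T_{n+1,n+2}+T_{n-1,n+1}+T_{n-2,n-1}\right]^*.
\end{aligned}\tag{1}
$$

Here $S_{mn}=u_mu_n-b_mb_n$ and $T_{mn}=u_mb_n-b_mu_n$. Variables with indices outside $1,\dots,N$ vanish, $4\le N<\infty$, and $f\ne0$.

The nonlinear terms conserve the energy $E_u+E_b=\frac12\sum(|u_n|^2+|b_n|^2)$ and the magnetic helicity $\sum(-1)^n|b_n|^2/k_n$. The arXiv text of Ref. [5] prints the coefficient of $T_{n-2,n-1}$ with the opposite sign. The conservation laws imposed there require the sign in Eq. (1), which is the standard one [2,3,6].

We measure wave numbers in units of $k_1$ and time in units of $1/(\eta k_1^2)$, and put

$$(u_n,b_n)=-i\eta k_1e^{i\theta_n}(x_n,y_n).$$

The phases $\theta_n$ have period three, satisfy $\theta_1+\theta_2+\theta_3=0$, and are chosen to make the force positive. Then $(x,y)$ obeys Eq. (1) without the factors $i$, with $k_n=2^{n-1}$ and with $(\nu,\eta,f)$ replaced by $(P,1,PU)$. In terms of the original parameters,

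$$
P=Pr_{\rm M},\qquad U=\frac{|f|}{\nu\eta k_1^3}.
$$

From now on $S$ and $T$ are formed from $x$ and $y$. We also define

$$
r=\frac{U}{12\sqrt2},\qquad h=\frac{U}{16P},\qquad P_*=\frac{3}{2\sqrt2},
$$

so that $r/h=P/P_*$. The first four shells satisfy

$$
\begin{aligned}
\dot x_1&=P(U-x_1)+S_{23}^*, & \dot y_1&=-y_1+\tfrac16T_{23}^*,\\
\dot x_2&=-4Px_2+[2S_{34}-\tfrac12S_{13}]^*, & \dot y_2&=-4y_2+\tfrac13[T_{34}+T_{13}]^*,\\
\dot x_3&=-16Px_3+[4S_{45}-S_{24}-\tfrac12S_{12}]^*, & \dot y_3&=-16y_3+\tfrac23[T_{45}+T_{24}+T_{12}]^*,\\
\dot x_4&=-64Px_4+[8S_{56}-2S_{35}-S_{23}]^*, & \dot y_4&=-64y_4+\tfrac43[T_{56}+T_{35}+T_{23}]^*.
\end{aligned}\tag{2}
$$

The system is invariant under complex conjugation, under $y\to-y$, and under rotation of successive shells by the angles $0,\theta,-\theta,0,\theta,-\theta,\dots$.

The *laminar state* has $x_1=U$ and all other variables zero. Its linearization is diagonal and negative except on the pairs $(x_2,x_3^*)$ and $(y_2,y_3^*)$, where it is, respectively,

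$$
\begin{pmatrix}-4P&-U/2\\-U/2&-16P\end{pmatrix},\qquad
\begin{pmatrix}-4&U/3\\2U/3&-16\end{pmatrix}.\tag{3}
$$

The determinants are $64P^2(1-h^2)$ and $64(1-r^2)$. A fluid instability thus sets in at $h=1$ and a magnetic one at $r=1$.

We use three balance laws. Let $\|\cdot\|$ be the Euclidean norm, and set

$$
v_n=\frac{k_nx_n}{U},\qquad g=\|v\|^2-{\rm Re}\,v_1,\qquad j=\frac{\sum k_n^2|y_n|^2}{PU^2}.
$$

The quantity $j$ is the Joule dissipation divided by the power input of the laminar state. The first law is the energy balance,

$$
\dot{\mathcal E}=-g-j,\qquad \mathcal E=\frac{\|x\|^2+\|y\|^2}{2PU^2}.\tag{4}
$$

It shows that all solutions enter a fixed ball. By a nonequilibrium statistical steady state (NESS) we mean any invariant probability measure, and $\langle\cdot\rangle$ denotes its average. Since $g\ge-1/4$, every NESS has $\langle j\rangle=-\langle g\rangle\le1/4$.

The second law combines energy and magnetic helicity so that $y_1$ drops out. This follows the idea of Marchioro's stability proof for two-dimensional flow [17]. Let $w_n=1+(-1)^n/k_n$, so that $w_1=0$, $w_2=3/2$, $w_3=3/4$, and $w_n>0$ for $n\ge2$. With $R^2=\|x\|^2+\sum w_n|y_n|^2$,

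$$
\tfrac12\tfrac{d}{dt}R^2=PU\,{\rm Re}\,x_1-P\sum k_n^2|x_n|^2-\sum w_nk_n^2|y_n|^2.\tag{5}
$$

For $P\le4$ the right side is at most $PUR-PR^2$. Hence every solution satisfies

$$
|v_1(t)|\le1+O(e^{-Pt})\qquad(P\le4).\tag{6}
$$

The third law concerns $W=\sum|y_n|^2/k_n$. In each triad the terms containing the velocity of the middle shell cancel, leaving

$$
\tfrac12\dot W=-\sum k_n|y_n|^2+\tfrac13{\rm Re}\sum x_n(y_{n+1}y_{n+2}-y_{n-2}y_{n-1}).
$$

The set $y=0$ is invariant. Outside it we introduce the unit vector $z_n=y_n/\sqrt{k_nW}$ and obtain

$$
\tfrac12\tfrac{d}{dt}\ln W=-D+2r\,{\rm Re}\sum v_n\zeta_n,\tag{7}
$$

where

$$D=\sum k_n^2|z_n|^2\ge1,\qquad \zeta_n=8z_{n+1}z_{n+2}-z_{n-2}z_{n-1}.$$

We shall bound the growth rate (7) by adding time derivatives of bounded functions. This is the auxiliary-function method, developed for time averages in Ref. [18] and for Lyapunov exponents in Ref. [19]. Our auxiliary functions are explicit.

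Finally, we use the following standard *reduction theorem*. Consider a smooth family of differential equations with a common compact absorbing set. Suppose that at one parameter value there is a globally asymptotically stable fixed point whose eigenvalues are zero or negative. Then the following hold for nearby parameters.

- All solutions eventually stay in a prescribed small neighborhood of the point, by upper semicontinuity of the global attractor [20].
- This neighborhood contains a center manifold, of any prescribed finite smoothness in the variables and parameters. The manifold contains the attractor and can be chosen to respect orthogonal symmetries [21].
- Projection onto the manifold along the strong stable fibers is a $C^1$ submersion that commutes with the flow. An orbit that stays in the neighborhood approaches its projection exponentially [22].

In particular, the initial conditions whose orbits project into a null subset of the manifold have Lebesgue measure zero.

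## III. Results

We begin with the absolute dynamo boundary. Put

$$r_0=1\quad\text{if }P\ge\tfrac1{10},\qquad r_0=\tfrac{128}{129}\quad\text{if }P<\tfrac1{10}.$$

**Theorem 1.** *For every $N\ge4$ and $P>0$:*

*(a) If $r\le r_0$, then $E_b(t)\to0$ for every initial condition. The decay is exponential if $r<r_0$.*

*(b) If $r>1$, there is a fixed point with $E_b>0$.*

*(c) If $r>r_0$, every NESS satisfies $\langle j\rangle\le9(r-r_0)$.*

*(d) If $P\ge1/10$ and $1<r\le5/4$, every NESS satisfies $\langle E_b\rangle/\langle E_u\rangle\le C(r-1)$, where $C$ depends only on $P$.*

The proof uses two lemmas. The first applies when the laminar state has no fluid instability.

**Lemma 1.** *If $h\le1$ and $r\le1$, the laminar state is globally asymptotically stable. The convergence is exponential if both inequalities are strict.*

*Proof.* Let $e_n=x_n-U\delta_{n1}$ and $V=\frac12(\|e\|^2+\sum w_n|y_n|^2)$. Equations (2) and (5) give

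$$
\dot V=-P\sum k_n^2|e_n|^2-\sum w_nk_n^2|y_n|^2-U\,{\rm Re}\,S_{23}.\tag{8}
$$

We have $4|x_2|^2+16|x_3|^2\ge16|x_2x_3|$ and $6|y_2|^2+12|y_3|^2\ge12\sqrt2|y_2y_3|$. Therefore, for all parameter values,

$$
\dot V\le-P|e_1|^2+16P(h-1)|x_2x_3|+12\sqrt2(r-1)|y_2y_3|.\tag{9}
$$

For $h,r\le1$, $V$ is nonincreasing and hence constant on each $\omega$-limit set. On that set $e_1\equiv0$, so Eq. (2) gives $S_{23}\equiv0$, and Eq. (8) then forces $V=0$.

If $h,r<1$, the last term of Eq. (8) is at most the fraction $\max(h,r)$ of the dissipation, so $V$ decays exponentially. The remaining variable obeys $\dot y_1=-y_1+O(V)$, which gives stability and convergence in both cases. ∎

The second lemma needs no assumption about the stability of the flow. Let $\sigma=z_2z_3$, and define

$$
\Psi_\kappa(\sigma)=\max_{|p|\le1}\left\{{\rm Re}[p(16\sigma+\kappa)]-\kappa|p|^2\right\},
$$

$$
Q_1=\Psi_4(\sigma)+\tfrac14\sum_{n\ge2}|\zeta_n|^2,\qquad
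Q_2=\Psi_3(\sigma)+\tfrac23\sum_{n\ge2}\left|\zeta_n+\tfrac25\delta_{n4}\right|^2.
$$

**Lemma 2.** *For every unit vector $z$, we have $Q_1\le\frac{129}{128}D$, $Q_2\le D$, and $Q_1,Q_2\le25$.*

*Proof.* Write $m_n=|z_n|$, $\pi_n=m_nm_{n+1}$, and

$$s=|\sigma|\le\tfrac12,\qquad \tau=\sum_{n\ge4}m_n^2,\qquad \omega=m_1^2+\tau,\qquad \Delta=m_2-2m_3.$$

Note that $\omega+m_2^2+m_3^2=1$. Maximizing over $p$ gives

$$
\Psi_\kappa(\sigma)\le\Psi_\kappa(s)=16s+\frac{\max(\kappa-16s,0)^2}{4\kappa}.
$$

In particular, $\Psi_\kappa(s)\le\kappa/4+12s$ when $16s\le\kappa$, and $\Psi_\kappa\le8$ for $\kappa=3,4$.

Splitting the shells into even and odd ones gives $\sum\pi_n^2\le1/4$. Thus $\|\zeta\|\le9/2$, and both $Q_i$ are at most $8+\frac23(4.9)^2<25$.

Next we remove the high shells. For $\mu=0$ or $2/5$, put $c_n=z_{n-2}z_{n-1}-\mu\delta_{n4}$, so that $c_2=0$ and $|c_n|\le1$. Since $\sum_{n\ge3}\pi_n^2\le\tau$ and $\sum_{n\ge4}\pi_n\le\tau$,

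$$
\sum_{n\ge2}|\zeta_n+\mu\delta_{n4}|^2\le\sum_{n\ge2}(8\pi_{n+1}+|c_n|)^2\le m_1^2m_2^2+|\sigma-\mu|^2+81\tau.
$$

The last term contributes at most $54\tau$ to either $Q_i$. Moreover,

$$
D-54\tau\ge D_0:=\omega+4m_2^2+16m_3^2=\omega+16s+4\Delta^2.
$$

Because $s^2/4\le s/8\le D/128$, it now suffices to prove

$$
\Psi_4(s)+\tfrac14m_1^2m_2^2\le D_0,\tag{10}
$$

$$
\Psi_3(\sigma)+\tfrac23|\sigma-\tfrac25|^2+\tfrac23m_1^2m_2^2\le D_0.\tag{11}
$$

If $s\ge1/4$, then $\Psi_4(s)=16s$ and Eq. (10) is immediate. If $s<1/4$, its right side minus its left side is at least

$$D_0-1-12s-\tfrac14m_2^2=\tfrac{11}4m_2^2+15m_3^2-12m_2m_3.$$

This is nonnegative because $\frac{11}4\cdot15>36$.

For Eq. (11), fix $s$ and let $a=|16\sigma+3|\le11$. Then $\Psi_3=a^2/12$ for $a\le6$ and $\Psi_3=a-3$ for $a\ge6$. Since $a^2=256s^2+96\,{\rm Re}\,\sigma+9$, the derivative of $\Psi_3$ with respect to ${\rm Re}\,\sigma$ is at least $48/11$. The derivative of the second term in Eq. (11) is $-8/15$. The worst case is therefore $\sigma=s$.

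Suppose $s\ge3/16$, so that $\Psi_3(s)=16s$. The identity

$$s-\tfrac25=-\tfrac25\omega-\tfrac15(2m_2-m_3)\Delta$$

gives $|s-\frac25|\le\frac25(\omega+|\Delta|)$. Hence

$$\tfrac23(s-\tfrac25)^2+\tfrac23m_1^2m_2^2\le\tfrac{16}{75}(\omega+\Delta^2)+\tfrac23\omega\le\omega+4\Delta^2,$$

which is Eq. (11).

Suppose instead that $s<3/16$. The first two terms of Eq. (11) then total at most $\frac34+12s+\frac8{75}<\frac78+12s$. Finally,

$$D_0-\tfrac78-12s-\tfrac23m_2^2=\tfrac18\omega+\tfrac{59}{24}m_2^2+\tfrac{121}8m_3^2-12m_2m_3,$$

which is nonnegative because $\frac{59}{24}\cdot\frac{121}8>36$. ∎

*Proof of Theorem 1.* We prove (a) and (c) together. We may assume $r\le5/4$, and hence $U<22$, since otherwise (c) follows from $\langle j\rangle\le1/4$.

First let $P>4$. Then $h<1$, and Lemma 1 gives (a). For $r>1$, average Eq. (9) and use $|y_2y_3|\le PU^2j/16$ to get

$$\langle|e_1|^2\rangle\le P_*(r-1)U^2\langle j\rangle.$$

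Also $\langle j\rangle=-\langle g\rangle\le\langle|e_1|\rangle/U$. Together these give $\langle j\rangle\le P_*(r-1)$, which implies (c).

Now let $P\le4$, and put $K=\sum_{n\ge2}|v_n|^2$. For $|v_1|\le1$, the definition of $\Psi_\kappa$ and completion of the squares in $v_2,\dots,v_N$ give

$$
2\,{\rm Re}\sum v_n\zeta_n\le Q_1+4g,\tag{12}
$$

$$
2\,{\rm Re}\sum v_n\zeta_n\le Q_2+3g-\tfrac32K-\tfrac45{\rm Re}\,v_4.\tag{13}
$$

By Eq. (6), both hold along any solution up to an error $O(e^{-Pt})$.

The equation for $x_4$ controls the last term of Eq. (13). The Cauchy–Schwarz inequality gives

$$\tfrac18|v_2v_3|+\tfrac1{32}|v_3v_5|+\tfrac1{64}|v_5v_6|\le\tfrac{\sqrt{69}}{128}K\le\tfrac1{15}K.$$

The magnetic products obey the same estimate, so $|8S_{56}-2S_{35}-S_{23}|\le U^2(K+Pj)/15$. It follows from Eq. (2) that

$$
-\tfrac45{\rm Re}\,v_4\le\frac{{\rm Re}\,\dot x_4}{10PU}+\frac{U}{150P}K+\frac U{150}j.\tag{14}
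$$

Here $U/150<0.15$, and $U/(150P)<3/2$ when $P\ge1/10$. We now choose

$$
\begin{aligned}
G&=\tfrac12\ln W+4r\mathcal E, & Q&=Q_1, &&\text{if }P<1/10,\\
G&=\tfrac12\ln W+3r\mathcal E-\frac{r\,{\rm Re}\,x_4}{10PU}, & Q&=Q_2, &&\text{if }1/10\le P\le4.
\end{aligned}
$$

In both cases $G-\frac12\ln W$ is bounded along each solution. Equations (4), (7), and (12)–(14) give

$$
\dot G\le-D+rQ-2.85\,rj+O(e^{-Pt}).\tag{15}
$$

By Lemma 2, $r_0Q\le D$. For $r<r_0$ we thus have $-D+rQ\le-(1-r/r_0)$, and $W$ decays exponentially.

For $r=r_0$, the quantity $G+2.85\,r\int_0^tj\,dt'$ is bounded above. If the integral diverges, then $W\to0$. If it converges, then $j\to0$, because $j$ is uniformly continuous in time. This proves (a).

For $r>r_0$ we have $-D+rQ\le25(r-r_0)$. In an ergodic NESS with $y\ne0$, almost every orbit is recurrent, so $G$ returns close to its initial value at arbitrarily late times. Averaging Eq. (15) gives

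$$2.85\,r\langle j\rangle\le25(r-r_0).$$

Since $r>128/129$, this implies (c). A general NESS is a mixture of ergodic ones.

For (d), let $X^2=\langle\|x\|^2\rangle$. The average of the equation for $x_1$ gives

$$PU\le PX+\tfrac12X^2+\tfrac1{16}PU^2\langle j\rangle.$$

The last term is less than $PU/2$, so $X$ has a positive lower bound that depends only on $P$. Since $\|y\|^2\le PU^2j$, (d) follows from (c).

For (b), consider the real subspace in which $x_n=0$ unless $n\equiv1\pmod3$, and $y_n=0$ if $n\equiv1\pmod3$. It is invariant, because it is the fixed set of a group of symmetries. When $y=0$ the nonlinear terms vanish on it, so its only nonmagnetic fixed point is the laminar state.

By Eq. (4), the vector field points inward on large spheres. Its negative therefore has Brouwer degree $+1$ on a large ball of this subspace. For $r>1$, Eq. (3) shows that the laminar state is a nondegenerate zero of index $-1$. Hence there is another zero, and it has $y\ne0$. ∎

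We turn now to the states that typical initial conditions select. The results are as follows.

**Theorem 2 (continuous onset).** *Fix $N\ge4$ and $P>P_*$. For sufficiently small $r-1>0$, there is an asymptotically stable circle $\mathcal M$ of fixed points that attracts Lebesgue-almost every initial condition. On it,*

$$
\frac{E_b}{E_u}=\frac{8}{65}P(r-1)+O\big((r-1)^2\big).\tag{16}
$$

To describe the neighborhood of the bicritical point $h=r=1$, write

$$h=1+\varepsilon,\qquad r=1+\rho\varepsilon.$$

Lowering $\eta$ at fixed $\nu$ and $f$ increases $\rho$ at fixed $\varepsilon$. Define

$$
\rho_-=\frac{65}{66-3\sqrt2}\simeq1.05251,\qquad \rho_+=\frac{137}{130}\simeq1.05385.
$$

The inequality $\rho_-<\rho_+$ is equivalent to $411\sqrt2<592$.

**Theorem 3 (first-order onset).** *Fix $N\ge4$ and a compact interval in $(0,\infty)$ with $\rho_\pm$ in its interior. There is a constant $C$ such that the following holds for all $\rho$ in this interval and all sufficiently small $\varepsilon>0$. There is a circle $\mathcal H$ of nonmagnetic fixed points and a circle $\mathcal M$ of magnetized fixed points obeying Eq. (16). Moreover:*

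*(a) If $\rho<\rho_--C\varepsilon$, then $\mathcal M$ is unstable, and $\mathcal H$ is stable and attracts almost every initial condition.*

*(b) If $\rho_-+C\varepsilon<\rho<\rho_+-C\varepsilon$, both circles are asymptotically stable.*

*(c) If $\rho>\rho_++C\varepsilon$, then $\mathcal H$ is unstable, and $\mathcal M$ is stable and attracts almost every initial condition.*

*(d) If $|\rho-\rho_+|\le C\varepsilon$, every ergodic NESS not supported on $\mathcal M$ has $\langle E_b\rangle/\langle E_u\rangle=O(\varepsilon^2)$.*

On $\mathcal M$ the order parameter is of order $\varepsilon$. Part (d) therefore shows that its possible values have a gap at onset, which no continuous branch of ergodic states can cross.

Both proofs start from the same reduction. Lemma 1 allows us to apply the reduction theorem at $h=r=1$, and also at $r=1$, $h<1$. At $h=r=1$, the null vectors of the matrices (3) give

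$$
x_2=\mathcal A,\quad x_3=-\tfrac12\mathcal A^*,\quad y_2=\mathcal B,\quad y_3=\tfrac1{\sqrt2}\mathcal B^*
$$

to leading order. The left null vectors give the coordinates $Z=(\mathcal A,\mathcal B)$ on the center manifold:

$$
\mathcal A=\tfrac45\left(x_2-\tfrac12x_3^*\right),\qquad \mathcal B=\tfrac25\left(2y_2+\tfrac1{\sqrt2}y_3^*\right).\tag{17}
$$

The rotation by $\theta=\pi$ shows that shells with $n\equiv1\pmod 3$ are even functions of $Z$ and that the others are odd. Only shells 1 and 4 are driven at second order. To this order,

$$
S\equiv S_{23}=-\tfrac12|\mathcal A|^2-\tfrac1{\sqrt2}|\mathcal B|^2,\qquad
T\equiv T_{23}=\tfrac1{\sqrt2}\mathcal A\mathcal B^*+\tfrac12\mathcal A^*\mathcal B,
$$

and Eq. (2) gives

$$
x_1=U+\frac SP,\qquad x_4=-\frac S{64P},\qquad y_1=\frac{T^*}6,\qquad y_4=\frac{T^*}{48}.\tag{18}
$$

Shell 5 is of third order and enters the equations for shells 2 and 3 only at fifth order. Through third order, those equations are

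$$
\begin{aligned}
\dot x_2&=-4Px_2+(2x_4-\tfrac12x_1)x_3^*+\tfrac1{24}Ty_3^*,\\
\dot x_3&=-16Px_3-(x_4+\tfrac12x_1)x_2^*+\tfrac5{48}Ty_2^*,\\
\dot y_2&=-4y_2+\tfrac13(x_1-x_4)y_3^*-\tfrac7{144}Tx_3^*,\\
\dot y_3&=-16y_3+\tfrac23(x_1-x_4)y_2^*-\tfrac7{72}Tx_2^*.
\end{aligned}
$$

We form the combinations (17), using

$$
\frac{T}{12\sqrt2}-\frac{5T^*}{48}=-\frac{\mathcal A\mathcal B^*}{96}-\frac{\mathcal A^*\mathcal B}{16\sqrt2},\qquad
\frac{T^*}{\sqrt2}-\frac T2=\frac{\mathcal A^*\mathcal B}4.
$$

The result is

$$
\begin{aligned}
\tfrac52\dot{\mathcal A}&=\left[U-16P+\frac{65S}{64P}-\frac{|\mathcal B|^2}{96}\right]\mathcal A-\frac{\mathcal B^2\mathcal A^*}{16\sqrt2},\\
\tfrac52P_*\dot{\mathcal B}&=\left[U-12\sqrt2+\frac{65S}{64P}-\frac{7P_*|\mathcal A|^2}{288}\right]\mathcal B.
\end{aligned}\tag{19}
$$

At a distance $O(\varepsilon)$ from the critical parameters, the Taylor remainder is $O(|Z|^5+\varepsilon|Z|^3+\varepsilon^2|Z|)$.

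The exact reduced equations commute with conjugation, with a common rotation of $\mathcal A$ and $\mathcal B$, and with a change of sign of either amplitude. They therefore leave invariant each of the sets $\mathcal A=0$, $\mathcal B=0$, and ${\rm Im}(\mathcal A\mathcal B^*)=0$. On the first two the motion is radial.

*Proof of Theorem 2.* For $P>P_*$ and $r=1$, only $\mathcal B$ is critical. The rotation by $\pi$ combined with $y\to-y$ fixes $\mathcal B$, so $x_2=x_3=0$ on the center manifold. The second of Eqs. (19) thus holds with $\mathcal A=0$.

For small $r-1>0$, this radial equation has a unique small, nonzero stationary radius, given by

$$|\mathcal B|^2=\frac{1536}{65}P(r-1)+O\big((r-1)^2\big).$$

It attracts every small $\mathcal B\ne0$. The reduction theorem extends this to almost every initial condition of the full system. To leading order $\|y\|^2=\frac32|\mathcal B|^2$ and $\|x\|^2=288$, which gives Eq. (16). ∎

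*Proof of Theorem 3.* Here $P=P_*+O(\varepsilon)$. Put $\mathcal A=48\sqrt\varepsilon\,A$ and $\mathcal B=(1152\sqrt2\,\varepsilon)^{1/2}B$, and let a prime denote differentiation with respect to $\frac{24\sqrt2}5\varepsilon t$. Equations (19) become

$$
\begin{aligned}
A'&=(1-65|A|^2-66|B|^2)A-3\sqrt2\,B^2A^*+\varepsilon R_A,\\
P_*B'&=(\rho-\tfrac{137}2|A|^2-65|B|^2)B+\varepsilon R_B.
\end{aligned}\tag{20}
$$

On bounded sets, $R_A$ and $R_B$ are bounded in $C^1$, uniformly in the parameters. Invariance of the coordinate planes gives $R_A=O(|A|)$ and $R_B=O(|B|)$.

By Eq. (19), the derivative of $|\mathcal A|^2+|\mathcal B|^2$ is at most $C_1\varepsilon|Z|^2-C_2|Z|^4$ in a fixed small ball, with $C_2>0$. Also, the origin of Eq. (20) repels in all directions. Hence every nonzero orbit eventually stays in an annulus $c_1\le|A|^2+|B|^2\le c_2$, where $c_1>0$ and $c_2$ do not depend on $\varepsilon$. We work in this annulus.

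The radial equations on $B=0$ and on $A=0$ each have one simple zero, which attracts all nonzero orbits in its plane. These zeros give the circles

$$\mathcal H:\ |A|^2=\tfrac1{65}+O(\varepsilon),\qquad \mathcal M:\ |B|^2=\tfrac\rho{65}+O(\varepsilon).$$

Equation (16) follows as before. Each circle has a zero eigenvalue along itself and a negative radial eigenvalue. Up to $O(\varepsilon)$, the other two eigenvalues of Eq. (20) are

$$
\frac{\rho-\rho_+}{P_*}\ \ \text{(twice) on }\mathcal H,\qquad
1-\frac{66\pm3\sqrt2}{65}\,\rho\ \ \text{on }\mathcal M.
$$

All directions transverse to the center manifold contract. This proves (b) and the stability statements in (a) and (c).

For the global statement in (c), suppose $AB\ne0$. Equations (20) give

$$
\big(P_*\ln|B|-\rho_+\ln|A|\big)'\ge\rho-\rho_++65\Big(\frac{\rho_+}{\rho_-}-1\Big)|B|^2-O(\varepsilon).\tag{21}
$$

If $\rho>\rho_++C\varepsilon$ with $C$ large enough, the right side has a positive lower bound. Since $B$ is bounded, $A\to0$. The $\omega$-limit set is then a compact invariant subset of $\{A=0,\ B\ne0\}$, so it lies in $\mathcal M$. The excluded set $AB=0$ is null, and the reduction theorem gives (c).

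For the global statement in (a), let $q={\rm Im}(AB^*)$. The remainder in the equation for $q$ vanishes on the invariant set $q=0$. In the annulus, the distance to that set is $O(|q|)$, so this remainder is $O(\varepsilon|q|)$. For $q\ne0$, the quantity $A_\perp=|q|/|B|$ therefore satisfies

$$(\ln A_\perp)'=1-65|A|^2-(66-3\sqrt2)|B|^2+O(\varepsilon).$$

Consequently,

$$
\big(P_*\ln|B|-\rho_-\ln A_\perp\big)'=\rho-\rho_--65(\rho_+-\rho_-)|A|^2+O(\varepsilon).
$$

If $\rho<\rho_--C\varepsilon$, the right side has a negative upper bound. Since $A_\perp\le|A|$ is bounded, $B\to0$, and the orbit approaches $\mathcal H$. The set $q=0$ is null, so (a) follows.

For (d), every NESS is supported on the attractor, and hence on the center manifold. An ergodic NESS carried by $AB=0$ is either nonmagnetic or supported on $\mathcal M$. For any other ergodic NESS, recurrence shows that the left side of Eq. (21) has zero average. Since $\rho_+>\rho_-$, we get $\langle|B|^2\rangle=O(\varepsilon)$. On the center manifold $y$ vanishes when $\mathcal B=0$, so $\|y\|^2=O(\varepsilon|B|^2)$, while $\|x\|^2$ is close to $288$. This proves (d). ∎

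Theorem 3 yields a hysteresis loop that does not depend on a finite sweep rate. As $\rho$ increases, $\mathcal H$ remains stable up to $\rho_++O(\varepsilon)$. Beyond this value, almost every perturbation leads to $\mathcal M$, and $E_b/E_u$ jumps by

$$\tfrac8{65}P_*\rho_+\varepsilon+O(\varepsilon^2).$$

As $\rho$ decreases again, $\mathcal M$ remains stable down to $\rho_-+O(\varepsilon)$.

The loop can also be traversed by changing the force, as in Ref. [5]. Fix $P=P_*(1+\delta)$ with small $\delta>0$, so that $\rho=1+\delta+\delta/\varepsilon$. The interval of bistability is then

$$
\frac{137}{7}\,\delta+O(\delta^2)<r-1<\frac{65}{3\sqrt2-1}\,\delta+O(\delta^2).
$$

The phase diagram is thus reentrant. As the force increases, the field appears continuously at $r=1$ but is *destroyed* by a jump at $r-1\simeq20.05\,\delta$. As the force decreases, the field returns by a jump at $r-1\simeq19.57\,\delta$.

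## IV. Conclusions

We have located the absolute dynamo boundary of the MHD shell model, exactly for $Pr_{\rm M}\ge1/10$ and to within $0.8\%$ otherwise. We have also proved that the model has both continuous and first-order dynamo transitions. In the conventions of Ref. [5], where $k_1=1/8$ and $f=f_0(1+i)$, the boundary $r=1$ is

$$f_0=\frac{3\nu\eta}{128}.$$

For $Pr_{\rm M}>P_*$ this is also where a weak seed begins to grow. With the definition of the magnetic Reynolds number in Ref. [5], the onset lies on the straight line $Re_{\rm Mb}=12/\sqrt\pi\simeq6.77$. This part of the boundary is neither first order nor fractal.

A continuous onset can nevertheless look abrupt. On $\mathcal M$, Eq. (18) gives $x_1\simeq12\sqrt2\,[1+(r-1)/65]$, so the measured Reynolds number barely responds to the force. To leading order, Eq. (16) then reads

$$
\frac{E_b}{E_u}\simeq8\,Pr_{\rm M}\left(\frac{Re_{\rm M}}{Re_{\rm Mb}}-1\right),
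$$

which is very steep at large $Pr_{\rm M}$. The weak dynamos near this line do not meet the criterion $E_b>0.9E_u$ of Ref. [5]. Furthermore, the growth rate of a seed, $\sqrt{36+64r^2}-10$ by Eq. (3), vanishes at the boundary. A diverging dynamo-formation time is therefore not by itself a sign of nucleation.

Our results leave the selection of turbulent states open. For $Pr_{\rm M}<P_*$, magnetized states can exist without being reached from typical initial conditions, as Theorem 3(a) shows for $0<\rho<1$. The two no-dynamo runs in Fig. 2 of Ref. [5] have $r\simeq2\times10^4$ and $2\times10^7$. Theorem 1 guarantees magnetized fixed points at both, but says nothing about their stability. The first-order transition proved here lies near the bicritical point, where its jump is small and its loop narrow. We have not shown that it continues to the transition between turbulent states at small $Pr_{\rm M}$, nor decided whether that boundary is fractal.

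It would be useful to follow the two edges of the loop numerically away from the bicritical point. The closed-form thresholds above provide starting values and checks for such a study.

## References

[1] A. Basu, A. Sain, S. K. Dhar, and R. Pandit, Phys. Rev. Lett. **81**, 2687 (1998).

[2] P. Frick and D. Sokoloff, Phys. Rev. E **57**, 4155 (1998).

[3] P. Giuliani and V. Carbone, Europhys. Lett. **43**, 527 (1998).

[4] F. Plunian, R. Stepanov, and P. Frick, Phys. Rep. **523**, 1 (2013).

[5] G. Sahoo, D. Mitra, and R. Pandit, Phys. Rev. E **81**, 036317 (2010); arXiv:0911.4465.

[6] É. Buchlin, Astron. Astrophys. **534**, L9 (2011).

[7] G. Nigro and P. Veltri, *Study on the large scale dynamo transition*, arXiv:1010.5213.

[8] Y. Ponty *et al.*, Phys. Rev. Lett. **99**, 224501 (2007).

[9] V. Morin and E. Dormy, Int. J. Mod. Phys. B **23**, 5467 (2009).

[10] M. K. Verma *et al.*, *Dynamo transition in low-dimensional models*, arXiv:0801.2656.

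[11] M. K. Verma and R. K. Yadav, *Supercriticality to subcriticality in dynamo transitions*, arXiv:1204.2211.

[12] G. Krstulovic *et al.*, *Axial dipolar dynamo action in the Taylor-Green vortex*, arXiv:1109.4063.

[13] F. Marcotte and C. Gissinger, *Dynamo generated by the centrifugal instability*, arXiv:1606.04078.

[14] G. Backus, Ann. Phys. (N.Y.) **4**, 372 (1958).

[15] I. Fouxon, J. Feinberg, and M. Mond, *Linear and nonlinear hydromagnetic stability in laminar and turbulent flows*, arXiv:2002.08275.

[16] M. Coti Zelati, M. Sorella, and D. Villringer, *Smooth autonomous fast dynamo action on the three-torus*, arXiv:2609.04153.

[17] C. Marchioro, Commun. Math. Phys. **105**, 99 (1986).

[18] I. Tobasco, D. Goluskin, and C. R. Doering, *Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems*, arXiv:1705.07096.

[19] H. Oeri and D. Goluskin, *Convex computation of maximal Lyapunov exponents*, arXiv:2212.07565.

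[20] J. K. Hale, *Asymptotic Behavior of Dissipative Systems* (American Mathematical Society, 1988), Chap. 3.

[21] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011), Chap. 2.

[22] L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, and L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics, Part I* (World Scientific, 1998), Chap. 5.
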